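\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Notation}

\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\numberwithin{equation}{section}

\begin{document}
\title{Primes in arithmetic progressions to square moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(x,q)$ be the largest error in the prime number theorem for a reduced residue class modulo $q$. We give a short proof of Baker's estimate
\[\sum_{Q<q^2\le 2Q}E(x,q^2)\ll_{A,\e}x\,Q^{-1/2}(\log x)^{-A}\qquad(Q\le x^{1/2-\e}).\]
Only textbook results are assumed. In particular, the large sieve inequality for square moduli that we need is proved in full.
\end{abstract}

\maketitle

\section{Introduction}

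Let $\Lambda$ denote von Mangoldt's function, and put
\[E(x,q)=\max_{(a,q)=1}\Bigg|\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n)-\frac x{\phi(q)}\Bigg|.\]
Averages of $E(x,q)$ over the values $q$ of a polynomial were studied by Elliott \cite{ell} and by Mikawa and Peneva \cite{mp}. For squares, an estimate of Bombieri--Vinogradov type was obtained for moduli up to $x^{4/9-\e}$ by Baier and Zhao \cite{bz1}, and up to $x^{43/90-\e}$ by Baker \cite{b1}. Baker \cite{b3} then reached the exponent $1/2$.

\begin{thm}\label{thm1}
Let $\e>0$, $A>0$ and $x\ge2$. For $0<Q\le x^{1/2-\e}$ we have
\[\sum_{Q<q^2\le 2Q}E(x,q^2)\ll_{A,\e}x\,Q^{-1/2}(\log x)^{-A}.\]
\end{thm}

The proof in \cite{b3} depends on two longer papers. From \cite{b1} it takes a bound for short character sums outside an exceptional set of moduli, an argument with Riesz means, a reduction to products of sixteen Dirichlet polynomials, and the treatment of two of the three cases that result. From Baier and Zhao \cite{bz2} it takes a bound for the number of fractions $a/k^2$ in a short interval. That bound is proved by Poisson summation, stationary phase, transformations of Gauss sums and two applications of Weyl differencing.

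Here we prove Theorem \ref{thm1} without using any result of these papers. There are two simplifications. First, we count fractions only in intervals of length $K^{-5/2}$, where $k\asymp K$. We locate the interval by a rational approximation with denominator up to $K^{3/2}$, where \cite{bz2} would take $K^{5/4}$. With this choice, counting the roots of a quadratic congruence replaces the difficult part of \cite{bz2}. Second, we separate the conductors before decomposing $\Lambda$. Those up to $x^{3/10}$ are covered by Vaughan's mean value theorem. For the others we apply Heath-Brown's identity once, and each product of Dirichlet polynomials is bounded, with a power saving, by one application of H\"older's inequality. No exceptional moduli or Riesz means occur.

Several ideas are borrowed. Case 1 of Lemma \ref{lem1} follows \cite{bz2}, which builds on Zhao \cite{zh}. The congruence in Case 2 comes from Baier's adaptation \cite{ba} of a method of Wolke; see also \cite[Section 1.4]{bclz}. Writing conductors as $gk^2$, and treating balanced products by the large sieve for these moduli, are ideas of \cite{b3}, where the passage from $k^2$ to $gk^2$ is credited to Maynard. Small conductors are handled as in \cite{bz1}. The use of fourth moments for two long factors is a standard companion of the identity in \cite{hb}.

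\begin{note}
We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. The divisor function is $\tau$, a star restricts a sum to primitive characters, and
\[\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n),\qquad \LL=\log x.\]
There is no loss in taking $\e\le1/40$ and $x$ large. Put $\delta=\e/100$. Implied constants may depend on $\e$ and $A$.
\end{note}

\section{The large sieve for the moduli $gk^2$}

\begin{lem}\label{lem1}
Let $K\ge1$, and let $I$ be an interval of length $K^{-5/2}$. The number $J$ of fractions $a/k^2\in I$ with $K<k\le2K$ and $(a,k)=1$ satisfies
\[J\ll K^{1/2+\delta}.\]
\end{lem}

\begin{proof}
We may suppose that $K$ is large. Fix $\beta\in I$. By Dirichlet's theorem there are coprime integers $b$, $r$ with
\begin{equation}\label{eq2.1}
1\le r\le K^{3/2},\qquad |r\beta-b|\le K^{-3/2}.
\end{equation}

\emph{Case 1: $r>K$.} Let $H=\lfloor K^{1/2}/8\rfloor$. A fraction counted by $J$ satisfies $|\beta k^2-a|\le4K^{-1/2}\le1/(2H)$, so it is determined by $k$. The Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e(h\theta)$ is nonnegative, and is $\gg H$ for $\|\theta\|\le1/(2H)$. Hence
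\[J\ll\frac KH+\frac1H\sum_{h=1}^H|S_h|,\qquad S_h=\sum_{K<k\le2K}e(h\beta k^2).\]
Expanding the square and summing geometric series, we have
\[|S_h|^2\ll K+\sum_{1\le l\le K}\min\big(K,\|2hl\beta\|^{-1}\big).\]
Cauchy's inequality and the divisor bound for $n=2hl$ now give
\[J^2\ll K+K^{\delta-1/2}\sum_{1\le n\le K^{3/2}}\min\big(K,\|n\beta\|^{-1}\big).\]
For $(b,r)=1$, $|\beta-b/r|\le r^{-2}$ and $X,Y\ge1$, there is the familiar bound \cite[Lemma 2.2]{vau}
\[\sum_{1\le n\le X}\min\big(Y,\|n\beta\|^{-1}\big)\ll\Big(\frac{XY}r+X+r\Big)\log(2Xr).\]
Since $K<r\le K^{3/2}$, we obtain $J^2\ll K^{1+\delta}\log K$.

\emph{Case 2: $r\le K$.} We sort the fractions according to the integer
\[m=ar-bk^2=rk^2\Big(\frac a{k^2}-\beta\Big)+k^2(r\beta-b).\]
By \eqref{eq2.1}, $|m|\le8K^{1/2}$. Only the fraction $b/r$ can have $m=0$.

Fix $m\ne0$. Then $k$ determines $a$, and $m/(rk^2)$ lies in the interval $I-b/r$. Any two possible values $k$, $k'$ therefore satisfy
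\[\frac{|m|}r\cdot\frac{|k-k'|}{4K^3}\le\frac{|m|}r\Big|\frac1{k^2}-\frac1{k'^2}\Big|\le K^{-5/2}.\]
Thus $k$ is confined to an interval of length $4rK^{1/2}/|m|$. This length is at least $r/2$, so the interval contains $O(K^{1/2}/|m|)$ integers from each class modulo $r$.

We also have $bk^2\equiv-m\pmod r$, and this congruence has at most $\tau(r)^2(m,r)^{1/2}$ solutions modulo $r$. It is enough to check this for $r=p^\nu$. If $p^\nu\mid m$, there are $p^{\lfloor\nu/2\rfloor}$ solutions. Otherwise a solution can exist only if $(m,p^\nu)=p^{2i}$ for some $i$. Then $k=p^iu$, where $u$ is one of at most four square roots of a unit modulo $p^{\nu-2i}$, and there are at most $4p^i$ solutions.

Summing over $m$, we find that
\[J\ll1+\tau(r)^2K^{1/2}\sum_{1\le m\le8K^{1/2}}\frac{(m,r)^{1/2}}m\ll\tau(r)^3K^{1/2}\log K\ll K^{1/2+\delta}.\qedhere\]
\end{proof}

For $g\in\mathbb N$ and $K\ge1$, let $\X=\X(g,K)$ be the set of primitive characters whose conductor is $gk^2$ for some $k\in(K,2K]$.

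\begin{lem}\label{lem2}
For any complex numbers $c_n$ $(1\le n\le N)$,
\[\sum_{\chi\in\X}\Big|\sum_{n\le N}c_n\chi(n)\Big|^2\ll K^\delta\big(gK^3+K^{1/2}N\big)\sum_{n\le N}|c_n|^2.\]
\end{lem}

\begin{proof}
Let $S(\alpha)=\sum_{n\le N}c_ne(n\alpha)$. Gauss sums give \cite[Chapter 27]{dav}
\[\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ d)}\Big|\sum_{n\le N}c_n\chi(n)\Big|^2\le\sum_{\substack{1\le a\le d\\ (a,d)=1}}|S(a/d)|^2.\]
So it suffices to bound the sum of $|S(\alpha)|^2$ over the reduced fractions $\alpha=a/(gk^2)\in(0,1]$ with $K<k\le2K$. Let $\Delta=g^{-1}K^{-5/2}$. On multiplying by $g$, we see from Lemma \ref{lem1} that an interval of length $\Delta$ contains $O(K^{1/2+\delta})$ of these points. Summing the Sobolev--Gallagher inequality
\[|S(\alpha)|^2\le\int_\alpha^{\alpha+\Delta}\big(\Delta^{-1}|S(u)|^2+2|S(u)S'(u)|\big)\,du\]
over $\alpha$, and using Cauchy's inequality and Parseval's identity, we get
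\begin{align*}
\sum_\alpha|S(\alpha)|^2&\ll K^{1/2+\delta}\int_0^2\big(\Delta^{-1}|S|^2+|SS'|\big)\,du\\
&\ll K^{1/2+\delta}(\Delta^{-1}+N)\sum_{n\le N}|c_n|^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In the next two lemmas, $\X=\X(g,K)$ with
\begin{equation}\label{eq3.1}
K\ge x^{1/20},\qquad gK\le2x^{1/4-\e/2}.
\end{equation}
Write $D=gK^2$. Since $D\le(gK)^2$ and $DK^{-1/2}\le(gK)^{3/2}$, we have
\begin{equation}\label{eq3.2}
D\ll x^{1/2-\e},\qquad DK^{-1/2}\ll x^{3/8-3\e/4},\qquad K^{-1/2}\le x^{-\e}.
\end{equation}
For a function $F(s,\chi)$ and $p\ge1$, let
\[\|F\|_p=\Bigg(\frac1K\sum_{\chi\in\X}\int_{-x^2}^{x^2}\big|F(\tfrac12+it,\chi)\big|^p\frac{dt}{1+|t|}\Bigg)^{1/p}.\]

Let $z=x^{1/4}$, and let $\mu_z(n)$ be $\mu(n)$ for $n\le z$ and $0$ for $n>z$. Fix a smooth function $V$, supported in $[1/2,2]$, with $\sum_{j\ge0}V(u/2^j)=1$ for $u\ge1$. By a \emph{factor of size $N$}, where $1\le N\le2x$, we mean a Dirichlet polynomial
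\[\sum_na(n)V(n/N)\chi(n)n^{-s}\]
in which $a$ is one of the functions $1$, $\log$, $\mu_z$.

\begin{lem}\label{lem3}
Suppose that \eqref{eq3.1} holds.

{\rm(i)} Let $F$ be a product, possibly empty, of at most eight factors whose sizes have product $N\le2^8x$. Then
\[\|F\|_2^2\ll x^\delta\big(D+NK^{-1/2}\big).\]

{\rm(ii)} Every factor $F$ satisfies $\|F\|_4^4\ll x^{1/2-\e+\delta}$.
\end{lem}

\begin{proof}
(i) We have $F=\sum_{n\le2^8N}c_n\chi(n)n^{-s}$, with $c_n\ll x^{\delta/4}$ by the divisor bound. Apply Lemma \ref{lem2} to the numbers $c_nn^{-1/2-it}$, note that $K^\delta\ll x^{\delta/4}$, and integrate over $t$.

(ii) Let $F$ have size $N$. If $a=\mu_z$, then $F=0$ unless $N\le2x^{1/4}$. In that case we apply (i) to $F^2$ and use \eqref{eq3.2}.

Otherwise $a(n)V(n/N)=W(n/N)$, where $W(u)$ is $V(u)$ or $V(u)\log(Nu)$. The Mellin transform $\widetilde W(w)=\int_0^\infty W(u)u^{w-1}du$ is entire and decays rapidly in vertical strips, and $\widetilde W(iv)\ll\LL(1+|v|)^{-2}$. As $L(s,\chi)$ is entire for $\chi\in\X$, Mellin inversion and a shift of contour give
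\begin{equation}\label{eq3.3}
F(s,\chi)=\frac1{2\pi}\int_{-\infty}^\infty\widetilde W(iv)N^{iv}L(s+iv,\chi)\,dv.
\end{equation}
The classical fourth moment bound \cite[Theorem 10.1]{mont} states that
\[\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ d)}\int_{-U}^U\big|L(\tfrac12+it,\chi)\big|^4dt\ll\phi(d)\,U(\log dU)^4\qquad(U\ge2).\]
We use it for each of the $O(K)$ conductors $d=gk^2\le4D$, in dyadic ranges of $|t+v|$. Since $(1+|t|)^{-1}\le(1+|v|)(1+|t+v|)^{-1}$, this yields
\[\|L(s+iv,\chi)\|_4^4\ll(1+|v|)\,D\log^5(x+|v|)\ll(1+|v|)^2D\LL^5.\]
By \eqref{eq3.3} and Minkowski's inequality, $\|F\|_4^4\ll D\LL^9\ll x^{1/2-\e+\delta}$.
\end{proof}

\begin{lem}\label{lem4}
Suppose that \eqref{eq3.1} holds. Then
\[\sum_{\chi\in\X}|\psi(x,\chi)|\ll Kx^{1-\e/4}.\]
\end{lem}

\begin{proof}
On the integers $n\le x$ we have Heath-Brown's identity \cite{hb}
\[\Lambda=\sum_{j=1}^4(-1)^{j-1}\binom4j\,\mu_z^{*j}*1^{*(j-1)}*\log.\]
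Indeed, if $\iota$ is the unit for Dirichlet convolution, then $\iota-\mu_z*1$ vanishes up to $z$, so $(\iota-\mu_z*1)^{*4}*\Lambda$ vanishes up to $x$.

Insert the partition of unity in each variable, and discard the pieces with no term $n\le x$. Then $\psi(x,\chi)$ is a combination, with bounded coefficients, of $O(\LL^8)$ sums $\sum_{n\le x}c_n\chi(n)$, where
\[F(s,\chi):=\sum_nc_n\chi(n)n^{-s}=F_1\cdots F_\ell,\qquad2\le\ell\le8.\]
Here $F_i$ is a factor of size $N_i$, and we may arrange that
\[N_1\ge\cdots\ge N_\ell\ge1,\qquad N_1\cdots N_\ell\le2^8x.\]

Let $y=\lfloor x\rfloor+1/2$. By Perron's formula \cite[Chapter 17]{dav},
\[\sum_{n\le x}c_n\chi(n)=\frac1{2\pi i}\int_{1/2-ix^2}^{1/2+ix^2}F(s,\chi)\frac{y^s}s\,ds+O\Bigg(\sum_n\frac{|c_n|(y/n)^{1/2}}{x^2|\log(y/n)|}\Bigg).\]
The error is $O(x^\delta)$, because $c_n\ll x^\delta$, $n\ll x$ and $|\log(y/n)|\gg1/x$. As $\X$ has $O(KD)$ elements, it follows that
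\[\frac1K\sum_{\chi\in\X}\Big|\sum_{n\le x}c_n\chi(n)\Big|\ll x^{1/2}\|F\|_1+Dx^\delta.\]
It is therefore enough to show that
\begin{equation}\label{eq3.4}
\|F\|_1\ll x^{1/2-\e/3}.
\end{equation}

\emph{Case 1: $N_1N_2>x^{1/2}$.} Here $N_3\cdots N_\ell\ll x^{1/2}$. By H\"older's inequality, Lemma \ref{lem3} and \eqref{eq3.2},
\[\|F\|_1\le\|F_1\|_4\,\|F_2\|_4\,\|F_3\cdots F_\ell\|_2\ll x^{1/2-\e+\delta}.\]

\emph{Case 2: $N_1N_2\le x^{1/2}$.} Here $N_1\le x^{1/2}$, and all the other sizes are at most $x^{1/4}$. Let $i$ be the largest index with $M:=N_1\cdots N_i\le x^{5/8}$, and put $N=N_{i+1}\cdots N_\ell$. Either $i=\ell$ and $N=1$, or $M>x^{3/8}$. In both events $N\ll x^{5/8}$. By Cauchy's inequality, Lemma \ref{lem3}(i) and \eqref{eq3.2},
\begin{align*}
\|F\|_1^2&\ll x^{2\delta}\big(D+MK^{-1/2}\big)\big(D+NK^{-1/2}\big)\\
&\ll x^{2\delta}\big(D^2+DK^{-1/2}x^{5/8}+xK^{-1}\big)\ll x^{1-3\e/4+2\delta}.
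\end{align*}
Thus \eqref{eq3.4} holds in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
\[\Psi(1)=\Big|\sum_{n\le x}\Lambda(n)-x\Big|,\qquad\Psi(d)=\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ d)}|\psi(x,\chi)|\quad(d>1).\]
Let $R=(2Q)^{1/2}$, so that $R\le2x^{1/4-\e/2}\le x^{1/4}$. For $q\le R$, replacing a character modulo $q^2$ by the primitive character that induces it changes $\psi(x,\chi)$ by $O(\LL^2)$. By orthogonality and the bound $\phi(q^2)\gg q^2/\LL$,
\[E(x,q^2)\ll\frac{\LL}{q^2}\sum_{d\mid q^2}\Psi(d)+\LL^2.\]
Each $d$ is uniquely of the form $gk^2$ with $g$ squarefree, and $d\mid q^2$ if and only if $gk\mid q$. This happens for at most $R/(gk)$ values of $q\le R$. Hence
\[\sum_{Q<q^2\le2Q}E(x,q^2)\ll Q^{-1/2}\LL\,\Sigma+Q^{1/2}\LL^2,\qquad\Sigma=\sum_{gk\le R}\mu^2(g)\frac{\Psi(gk^2)}{gk}.\]
The term $Q^{1/2}\LL^2$ is acceptable, and it remains to prove that $\Sigma\ll x\LL^{-A-1}$.

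For each $g$, the terms with $k>x^{1/20}$ are covered by $O(\LL)$ ranges $K<k\le2K$ satisfying \eqref{eq3.1}. By Lemma \ref{lem4}, their total contribution to $\Sigma$ is
\[\ll\LL\sum_{g\le R}\frac{x^{1-\e/4}}g\ll x^{1-\e/4}\LL^2.\]

In the remaining terms, $d=gk^2\le Rx^{1/20}\le x^{3/10}$. Since $gk\ge d^{1/2}$, they contribute at most
\[\sum_{d\le x^{3/10}}d^{-1/2}\Psi(d).\]
Let $B=2A+10$. For $d\le\LL^B$, the Siegel--Walfisz theorem \cite[Chapter 22]{dav} gives $\Psi(d)\ll dx\exp(-c\LL^{1/2})$ with $c=c(B)>0$, which is more than enough. For larger $d$ we use Vaughan's mean value theorem \cite[Chapter 28]{dav}, in the form
\[\sum_{Y<d\le2Y}\Psi(d)\ll\big(x+x^{5/6}Y+x^{1/2}Y^2\big)\LL^4\qquad(1\le Y\le x).\]
Dividing by $Y^{1/2}$ and summing over $Y=2^j\LL^B\le x^{3/10}$, $j\ge0$, we obtain
\[\sum_{\LL^B<d\le x^{3/10}}d^{-1/2}\Psi(d)\ll\big(x\LL^{-B/2}+x^{59/60}+x^{19/20}\big)\LL^4\ll x\LL^{-A-1}.\]
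The theorem follows.
\end{proof}

\end{document}
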